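\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{topsep=2pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wh}{\widehat}

\begin{document}

\title{One-way infinite $2$-walks in planar graphs\\ by vertex splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biebighauser and Ellingham showed that a $3$-connected $2$-indivisible
infinite planar graph has a $1$-way infinite spanning walk that visits
vertices of $3$-cuts at most twice and all other vertices exactly once.
We give a short proof. By splitting or bypassing vertices of $3$-cuts,
each at most once, we make the graph $4$-connected while keeping it
planar and $2$-indivisible. A spanning path of the new graph, which
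exists by a theorem of Dean, Thomas and Yu, projects to the required
walk. The reduction rests on Euler's formula, Hall's theorem and
compactness.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our terminology follows \cite{west}. Graphs are simple, and may be
infinite and have vertices of infinite degree. A \emph{$3$-cut} is a set
of three vertices whose deletion disconnects the graph. A graph is
\emph{$k$-indivisible} if no deletion of finitely many vertices leaves
$k$ or more infinite components. A \emph{$1$-way infinite $2$-walk} is a
walk $v_1v_2v_3\cdots$ in which each vertex of the graph occurs once or
twice.

Tutte \cite{tutte}, extending work of Whitney \cite{whitney}, proved that
finite $4$-connected planar graphs are hamiltonian. Nash-Williams
proposed the following infinite counterpart, which was established in
1996.

\begin{theorem}[Dean, Thomas and Yu \cite{dty}]\label{thm:dty}
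Every $4$-connected $2$-indivisible infinite planar graph has a $1$-way
infinite spanning path.
\end{theorem}

For $3$-connected graphs, paths and cycles have to be replaced by walks.
Gao and Richter \cite{gr} found a closed $2$-walk in every finite
$3$-connected planar graph, and Gao, Richter and Yu \cite{gry} showed
that only vertices of $3$-cuts need be repeated. Timar \cite{timar}
obtained $1$-way infinite $2$-walks in locally finite $3$-connected
$2$-indivisible infinite planar graphs. Our purpose is to give a simpler
proof of the following strengthening of Timar's result.

\begin{theorem}[Biebighauser and Ellingham {\cite[Theorem 1.3]{be}}]
\label{thm:main}
Every $3$-connected $2$-indivisible infinite planar graph has a $1$-way
infinite $2$-walk in which each vertex that occurs twice belongs to a
$3$-cut.
\end{theorem}

The difficulty in passing from Theorem \ref{thm:dty} to Theorem
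\ref{thm:main} is that a vertex may lie in many $3$-cuts but can be
revisited only once. In \cite{be} this is overcome by reworking the proof
of Theorem \ref{thm:dty}. The graphs are divided into three structural
types, Tutte paths are built for each type together with distinct
representatives for their bridges, and paths and representatives are made
to converge simultaneously. The bridges are then traversed using results
from \cite{gry}.

Here we remove the $3$-cuts before looking for a path. We select at most
two neighbors of each vertex, in such a way that every $3$-cut separates
the two neighbors selected by one of its own vertices. Splitting each
such vertex along the edges to its selected neighbors, or joining those
neighbors by an edge, destroys all the $3$-cuts. Theorem \ref{thm:dty} is
then applied once, exactly as stated. It is the one substantial result
that we quote without proof; nothing from \cite{be}, \cite{gr} or
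\cite{gry} is assumed, and the reduction involves no Tutte paths or nets.
We also use Euler's formula, Hall's marriage theorem, the compactness of
a product of finite sets, and the following classical fact.

\begin{theorem}[see Dirac and Schuster \cite{ds}]\label{thm:ds}
A countable graph is planar if all its finite subgraphs are planar.
\end{theorem}

Two of the ideas have precedents. Charging each piece behind a small cut
to a vertex of that cut is central to \cite{gry} and \cite{be}. For
finite triangulations, assigning separating triangles to their vertices
and removing them by splitting those vertices is a technique from
floor-planning; see Yeap and Sarrafzadeh \cite{ys} and He \cite{he}. We
must also deal with $3$-cuts that are not triangles and may separate one
another, and with infinite graphs.

Section \ref{sec:defs} collects basic facts about cuts. The neighbors are
selected in Section \ref{sec:arrows}, the $4$-connected graph is built in
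Section \ref{sec:structure}, and Theorem \ref{thm:main} is deduced in
Section \ref{sec:walks}.

\section{Definitions and Connectivity}\label{sec:defs}

For a set $A$ of vertices, $N(A)$ is the set of \emph{neighbors} of $A$,
that is, vertices outside $A$ adjacent to a vertex of $A$. We put
$N[A]=A\cup N(A)$. A set is \emph{connected} if it induces a connected
subgraph, and two disjoint sets are \emph{adjacent} if an edge joins
them. We identify components with their vertex sets. All our counting is
done with the following form of Euler's formula.

\begin{lemma}\label{lem:euler}
Let $T$ be a finite set of at least three vertices in a planar graph. Let
$K_1,\dots,K_m$ be pairwise disjoint connected sets that avoid $T$, where
$K_i$ has $d_i$ neighbors in $T$. Then
$\sum_{i=1}^m(d_i-2)\le 2|T|-4$.
\end{lemma}

\begin{proof}
Replace each $K_i$ by a finite connected subset with the same neighbors
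in $T$, and contract this subset to a vertex. Between these vertices and
$T$ we obtain a simple bipartite planar graph with $m+|T|\ge3$ vertices
and $\sum d_i$ edges. Hence $\sum d_i\le 2(m+|T|)-4$.
\end{proof}

From now on $G$ is a $3$-connected $2$-indivisible infinite planar graph,
and $F$ is its set of vertices of infinite degree. Note that every
nonempty finite set of vertices has at least three neighbors. The next
lemma is essentially in \cite{dty}; we include a short proof.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(a)]
\item If $X\subseteq V(G)$ is finite, then some component of $G-X$
contains all but finitely many vertices of $G$. If $|X|=3$, then $G-X$
has at most two components.
\item $|F|\le2$, and $G$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $G-X$ is disconnected, then each component has at least three
neighbors in $X$. By Lemma \ref{lem:euler} there are at most $2|X|-4$
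components, and by $2$-indivisibility only one is infinite.

(b) Suppose that $T\subseteq F$ and $|T|=3$. For every finite
$X\supseteq T$, the infinite component of $G-X$ contains a neighbor of
each vertex of $T$, by (a). So it contains a finite connected set with
three neighbors in $T$. Adding this set to $X$ and repeating, we find
three disjoint such sets, contrary to Lemma \ref{lem:euler}. Thus
$|F|\le2$. Now $G-F$ is connected and locally finite, so it is countable.
\end{proof}

A \emph{pocket} is a nonempty finite set $A\subseteq V(G)$ with
$|N(A)|=3$. Its \emph{exterior} is $V(G)-N[A]$. By Lemma
\ref{lem:basic}(a), the $3$-cuts of $G$ are precisely the sets $N(A)$
with $A$ a pocket, and the components of $G-N(A)$ are $A$ and its
exterior. Each vertex of $N(A)$ has a neighbor in both components.

Suppose that $A$ is a pocket with $|A|\ge2$, and that $s\in N(A)$ has
exactly one neighbor $t$ in $A$. Then the edge $st$ is a \emph{stalk} of
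$A$, with \emph{inner end} $t$. A pocket with just one vertex has no
stalks.

\begin{lemma}\label{lem:pockets}
\leavevmode
\begin{enumerate}[(a)]
\item Distinct stalks of a pocket have distinct inner ends.
\item Let $W\subseteq V(G)$ be finite, and let $A$ and $A'$ be distinct
pockets that are maximal, under inclusion, among the pockets contained in
$W$. Then $A\cap A'=\emptyset$. If $aa'$ is an edge with $a\in A$ and
$a'\in A'$, then $N[A]\cap N[A']=\{a,a'\}$, and no other edge joins $A$
to $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two stalks of $A$ had the same inner end $t$, then the nonempty
set $A-\{t\}$ would have at most two neighbors.

(b) By maximality $A\cup A'$ is not a pocket, so it has at least four
neighbors. Since $N[A]\cup N[A']=N[A\cup A']$, we get
\[
|N[A]\cap N[A']|\le(|A|+3)+(|A'|+3)-(|A\cup A'|+4)=|A\cap A'|+2.
\]
As $N[A\cap A']\subseteq N[A]\cap N[A']$, the set $A\cap A'$ has at most
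two neighbors, and is therefore empty. So $N[A]\cap N[A']$ has at most
two vertices, and it contains both ends of every edge from $A$ to $A'$.
\end{proof}

\section{Representatives and Arrow Systems}\label{sec:arrows}

An \emph{arrow} $v\to w$ is an ordered pair of adjacent vertices of $G$.
An \emph{arrow system} is a set of arrows of which at most two start at
any one vertex. In such a system, $v$ \emph{crosses} a pocket $A$ if one
arrow from $v$ ends in $A$ and another ends in the exterior of $A$. This
forces $v\in N(A)$.

We want an arrow system in which every pocket is crossed. The plan is to
work inward from the maximal pockets in a finite set. Each such pocket
$A$ receives a representative $x\in N(A)$, which sends one arrow to the
exterior and one to a vertex $a\in A$. This deals with all pockets inside
$A$ that contain $a$, and we continue in $A-\{a\}$.

The vertex $a$ is chosen as follows. Given a pocket $A$, form a finite
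planar graph $G_A$ from $G$ by contracting the exterior of $A$ to a
vertex $b$ and deleting the edges with both ends in $N(A)$. Fix a plane
drawing of $G_A$. For $x\in N(A)$, let $e(A,x)$ be the neighbor of $x$
that follows $b$ in clockwise order around $x$. Then $a=e(A,x)$ lies in
$A$. It shares a face with $b$, so $G_A+ab$ is planar.

We consider two kinds of finite set $W\subseteq V(G)$, each with a
\emph{capacity} function $c$ on $V(G)$. The first starts the process, and
the second continues it.
\begin{enumerate}[(i)]
\item $W$ is any finite set. Here $c=0$ on $F$, and $c=2$ elsewhere.
\item $W=A-\{a\}$, where $A$ is a pocket and $a=e(A,x)$ for some
$x\in N(A)$. Here $c=0$ on $N(A)$, $c=1$ on the inner ends of the stalks
of $A$, and $c=2$ elsewhere.
\end{enumerate}
Vertices of pockets have finite degree, so in both cases $c\ge1$ on every
pocket contained in $W$.

\begin{lemma}\label{lem:hall}
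Let $W$ and $c$ be as in (i) or (ii), and let $A_1,\dots,A_k$ be the
maximal pockets contained in $W$. Then there are vertices
$x_i\in N(A_i)$ such that each vertex $v$ occurs at most $c(v)$ times in
the list $x_1,\dots,x_k$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,k\}$, put $T=\bigcup_{i\in I}N(A_i)$ and
$c(T)=\sum_{v\in T}c(v)$. By Hall's theorem, with each vertex $v$
repeated $c(v)$ times, it suffices to show that $|I|\le c(T)$.

Let $I'$ consist of those $i\in I$ for which $A_i$ is adjacent to another
$A_j$ with $j\in I$. Each such $A_i$ contains a vertex of $T$. These
vertices are distinct, have positive capacity, and lie in no $N(A_\ell)$
with $\ell\in I-I'$. So the inequality for $I$ follows from the one for
$I-I'$. We may therefore assume that $I\ne\emptyset$ and that the sets
$A_i$, $i\in I$, are pairwise nonadjacent. They are then components of
$G-T$, and Lemma \ref{lem:euler} gives $|I|\le2|T|-4$.

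Write $c(T)=2|T|-\delta$. We are done if $\delta\le4$, which always holds
in case (i) because $|F|\le2$. So consider case (ii). The set $T$ cannot
contain both ends of a stalk $st$ of $A$: if $s\in T$, then the inner end
$t$ lies in some $A_i$ with $i\in I$. Hence each of the three vertices
$s\in N(A)$ contributes to $\delta$ either $2$ (if $s\in T$), or $1$ (if
$T$ contains the inner end of a stalk at $s$), or $0$. Two possibilities
remain.

Suppose that $\delta=5$. Then $T$ contains two vertices of $N(A)$, and
the third vertex $s\notin T$ has a neighbor in $T\cap A$. The exterior of
$A$ together with $s$ is one more connected set with three neighbors in
$T$. Lemma \ref{lem:euler} gives $|I|+1\le2|T|-4$, as required.

Suppose that $\delta=6$, so that $N(A)\subseteq T\subseteq N[A]$. Apply
Lemma \ref{lem:euler} in $G_A+ab$ to the sets $A_i$, $i\in I$, and
$\{b\}$. If $a\in T$, then $b$ has four neighbors in $T$. If $a\notin T$,
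then $b$ has three, and we also include the component of $G-T$ containing
$a$. That component lies in $A$, has at least three neighbors in $T$, and
is none of the $A_i$ because $a\notin W$. Either way
$|I|+2\le2|T|-4$, as required.
\end{proof}

The representative of one pocket may lie inside another, where it already
sends arrows. The condition on stalks in the next lemma ensures that the
arrow it needs as a representative is one of these.

\begin{lemma}\label{lem:finite}
Let $W$ be as in (i) or (ii). Then there is an arrow system in which every
pocket contained in $W$ is crossed, with the following further
properties. In case (i), no arrow starts in $F$. In case (ii), all arrows
start in $A$, and $t\to s$ is an arrow for every stalk $st$ of $A$ with
inner end $t$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Take $A_1,\dots,A_k$ and $x_1,\dots,x_k$ from
Lemma \ref{lem:hall}, where possibly $k=0$, and let $a_i=e(A_i,x_i)$.
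Each set $A_i-\{a_i\}$ is of kind (ii) and is smaller than $W$. Let
$\Sigma_i$ be a system for it given by induction, with
$\Sigma_i=\emptyset$ if $|A_i|=1$. Let $\Sigma$ be the set consisting of
\begin{enumerate}[(1)]
\item the arrows of $\Sigma_1,\dots,\Sigma_k$;
\item the arrows $x_i\to a_i$; and
\item in case (ii), the arrow $t\to s$ for each stalk $st$ of $A$ with
inner end $t$.
\end{enumerate}
Since $c(x_i)>0$, these arrows start outside $F$ in case (i), and inside
$A$ in case (ii). We claim that every vertex $v$ satisfies the following.
\begin{quote}
$(*)$ At most two arrows of $\Sigma$ start at $v$. If $v=x_i$, then
$v\to a_i$ is the only one of them that ends in $N[A_i]$.
\end{quote}

First suppose that $v\in A_j$ for some $j$ with $|A_j|\ge2$. If $v\to w$
has type (2) or (3), then $w\notin A_j$ and $v$ is the only neighbor of
$w$ in $A_j$. For type (2) this follows from Lemma \ref{lem:pockets}(b),
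and for type (3) from $A_j\subseteq A$. So $wv$ is a stalk of $A_j$, and
$v\to w$ already belongs to $\Sigma_j$. Thus all arrows from $v$ belong
to $\Sigma_j$, and there are at most two. They end in $N[A_j]$, and if
$v=x_i$ then $N[A_j]\cap N[A_i]=\{v,a_i\}$ by Lemma
\ref{lem:pockets}(b). This gives $(*)$.

For any other $v$, no arrow of type (1) starts at $v$, and at most $c(v)$
of type (2) do. By Lemma \ref{lem:pockets}(a) at most one of type (3)
does, and then $c(v)=1$. So there are at most two in all. Now let
$v=x_i$. If also $v=x_j$ with $j\ne i$, then $v\in N(A_i)\cap N(A_j)$, so
$A_i$ and $A_j$ are nonadjacent by Lemma \ref{lem:pockets}(b), and
$a_j\notin N[A_i]$. If $v\to s$ has type (3), then $s\notin A$ and the
only neighbor of $s$ in $A$ is $v\notin A_i$, so $s\notin N[A_i]$. Again
$(*)$ holds.

If only one arrow starts at $x_i$, then $x_i$ represents no other $A_j$,
and we add an arrow from $x_i$ to a neighbor in the exterior of $A_i$. By
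$(*)$ we now have an arrow system in which every $x_i$ sends one arrow to
$a_i$ and one to the exterior of $A_i$.

Any pocket $P\subseteq W$ lies in some $A_i$. If $a_i\notin P$, then $P$
is already crossed in $\Sigma_i$. If $a_i\in P$, then $x_i$ crosses $P$,
because $N[P]\subseteq N[A_i]$.
\end{proof}

\begin{theorem}\label{thm:arrows}
There is an arrow system in which every pocket of $G$ is crossed and no
arrow starts in $F$.
\end{theorem}

\begin{proof}
A vertex outside $F$ has only finitely many choices for its arrows. So
the arrow systems with no arrow starting in $F$ form a product of finite
sets, which is compact. Whether a pocket $A$ is crossed depends only on
the choices at the three vertices of $N(A)$, and is thus a closed
condition. Any finitely many of these conditions can be met together, by
case (i) of Lemma \ref{lem:finite} with $W$ the union of the pockets
concerned. Hence all of them can.
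\end{proof}

\section{Splitting and Bypassing Vertices}\label{sec:structure}

Fix an arrow system as in Theorem \ref{thm:arrows}, and let $U$ be the
set of vertices that cross at least one pocket. For $v\in U$, let
$\alpha(v)$ and $\beta(v)$ be the ends of the two arrows from $v$. Then
$v$ has finite degree and lies in a $3$-cut, and $\alpha(v)$ and
$\beta(v)$ are nonadjacent in $G$.

We use a local operation on a plane graph. It is applied to a vertex $v$
of finite degree at least three and two of its neighbors $a$ and $b$.
List the neighbors of $v$ in clockwise order as
$a,y_1,\dots,y_p,b,z_1,\dots,z_q$.
\begin{itemize}
\item If $p,q\ge1$, \emph{split} $v$: replace it by two adjacent
vertices, one joined to $a,y_1,\dots,y_p,b$ and the other to
$b,z_1,\dots,z_q,a$. Both have degree at least four.
\item Otherwise, \emph{bypass} $v$: keep $v$, and add the edge $ab$
alongside the path $avb$ unless that edge is already present.
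\end{itemize}
The result is simple and plane, finite degrees stay finite, and no
surviving vertex loses degree. An infinite drawing may have accumulation
points, so for infinite graphs we regard this as an operation on the
graph and the clockwise orders at its vertices of finite degree. Any
finite sequence of operations can be carried out in the drawing of any
sufficiently large finite subgraph. Consequently all finite subgraphs
remain planar.

List $U$ as a finite or infinite sequence $u_1,u_2,\dots$, and let
$G_0=G$. We form $G_n$ from $G_{n-1}$ by operating at $u_n$. At each
stage, the \emph{copies} of $v\in V(G)$ are the two vertices that replace
it if it has been split, and $v$ itself otherwise. The operation
preserves the property that adjacent vertices of $G$ have adjacent
copies. So at $u_n$ we can, and do, take $a$ and $b$ to be copies of
$\alpha(u_n)$ and $\beta(u_n)$.

A copy created by a split is never split again. Hence each edge has its
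ends altered at most twice, and the process has a limit $\wh G$. Its
vertices are the final copies of the vertices of $G$, and two of them are
adjacent if they are adjacent in some $G_n$, and thus in all later ones.
For $K\subseteq V(G)$, let $\wh K$ be the set of copies in $\wh G$ of the
vertices of $K$. The construction gives the following.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item Adjacent vertices of $G$ have adjacent copies, and the two copies
of a split vertex are adjacent. So $\wh K$ is connected whenever $K$ is.
\item If $v\in U$ is split, then each copy of $v$ has degree at least
four, and is adjacent to a copy of $\alpha(v)$ and to a copy of
$\beta(v)$. If $v$ is bypassed, then a copy of $\alpha(v)$ is adjacent to
a copy of $\beta(v)$.
\item Every edge of $\wh G$ joins copies of equal or adjacent vertices of
$G$, except for at most one \emph{bypass edge} for each bypassed vertex
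$v$. This edge joins a copy of $\alpha(v)$ to a copy of $\beta(v)$.
\end{enumerate}
For (P3), observe that a split duplicates only the edges $va$ and $vb$,
each of which joins copies of adjacent vertices of $G$. An edge added by
a bypass joins copies of nonadjacent vertices, so it is never duplicated.

\begin{theorem}\label{thm:four}
The infinite graph $\wh G$ is planar, $2$-indivisible and $4$-connected.
\end{theorem}

\begin{proof}
The graph $\wh G$ is countable, and each of its finite subgraphs lies in
some $G_n$. So it is planar by Theorem \ref{thm:ds}.

Let $X\subseteq V(\wh G)$ be finite, and let $S$ be the set of vertices
of $G$ that have a copy in $X$. If $B$ is the infinite component of
$G-S$, then $\wh B$ avoids $X$, is connected by (P1), and omits only
finitely many vertices by Lemma \ref{lem:basic}(a). Hence $\wh G$ is
$2$-indivisible.

Now assume that $|X|\le3$, and let $M$ be the component of $\wh G-X$
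containing $\wh B$. We first show that $M$ contains all copies of
vertices outside $S$. This is clear if $G-S$ is connected. Otherwise
$S=N(A)$ for a pocket $A$ with exterior $B$, and $X$ contains exactly one
copy of each vertex of $S$. Some $v\in S$ crosses $A$. By (P2), either
the copy of $v$ outside $X$ has neighbors in both $\wh A$ and $\wh B$
(if $v$ is split), or an edge joins $\wh A$ to $\wh B$ (if $v$ is
bypassed). Since $\wh A$ is connected, $\wh A\subseteq M$.

Suppose that a vertex $z$ of $\wh G$ lies outside $X\cup M$. Then $z$ is
a copy of some $v\in S$, so $v$ is split and its other copy is in $X$. As
$z$ has no neighbor in $M$, (P2) gives $\alpha(v),\beta(v)\in S$. Thus
$S$ induces in $G$ a path on three vertices with middle vertex $v$. This
determines $v$, and therefore $z$. So $z$ is the only vertex outside
$X\cup M$, and all its neighbors lie in $X$. But $z$ has degree at least
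four by (P2), a contradiction. Hence $\wh G-X$ is connected.
\end{proof}

\section{Paths and $2$-walks}\label{sec:walks}

It remains to read a spanning path of $\wh G$ as a walk in $G$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:four} and \ref{thm:dty}, $\wh G$ has a $1$-way
infinite spanning path. Replace each vertex of this path by the vertex of
$G$ of which it is a copy. Where the path uses the bypass edge of a
vertex $v$, insert $v$ between $\alpha(v)$ and $\beta(v)$. Where two
consecutive terms are equal, delete one of them. By (P3) the result is a
$1$-way infinite walk in $G$, and it contains every vertex.

A split vertex occurs at most twice, since it has two copies and no
bypass edge. A bypassed vertex occurs at most twice, since it has one
copy and at most one bypass edge. Every other vertex occurs exactly once.
So the walk is a $2$-walk, and each repeated vertex belongs to $U$ and
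hence to a $3$-cut of $G$.
\end{proof}

\begin{remark}
Yu proved, in a series of papers ending with \cite{yu}, that every
$4$-connected $3$-indivisible infinite planar graph has a $2$-way
infinite spanning path. Projecting such a path from $\wh G$ shows that
$G$ also has a $2$-way infinite $2$-walk whose repeated vertices lie in
$3$-cuts. This gives the $2$-indivisible case of
\cite[Conjecture 1.5]{be}, which asks for a $2$-way infinite $2$-walk in
every $3$-connected $3$-indivisible infinite planar graph. Our argument
does not cover the remaining case, where a $3$-cut may have two infinite
sides and more than two vertices may have infinite degree.
\end{remark}

\end{document}
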